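\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\dk}{d_{\mathrm{kol}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Normality of monochromatic subgraph counts]{Normality of monochromatic subgraph counts: optimal rates and the number of colors}
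\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of monochromatic copies of a fixed graph $H$ under a uniform random $c$-coloring of the vertices of an arbitrary graph. For every $H$ and $c\ge2$ we prove a Berry--Esseen bound in terms of the fourth moment and the largest pair influence, with the optimal exponent $1/2$ in place of $1/20$. For $c\ge3$ we characterize asymptotic normality with no assumption on the host graphs: it is equivalent to convergence of the third and fourth moments, and it does not depend on $c$. The fourth moment alone suffices for every $H$ exactly when $c\ge5$. For $c=2$ no finite list of moments suffices, and we prove the conjecture of Mani and Mikulincer, that an influential pair forbids normality, whenever the number of influential pairs is bounded.
\end{abstract}

\maketitle

\section{Introduction}
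Color the vertices of a large graph $G_n$ independently and uniformly with $c$ colors, and let $T(H,G_n)$ count the copies of a fixed connected graph $H$ that receive a single color. If $H$ is an edge, this is the number of coincidences in a birthday problem on a network. In that case Bhattacharya, Diaconis, and Mukherjee~\cite{BDM} showed that the standardized count is asymptotically normal precisely when its fourth moment tends to $3$, provided $e(G_n)\to\infty$.

For larger $H$ the number of colors matters. Bhattacharya, Fang, and Yan~\cite{BFY} proved the same \emph{fourth-moment phenomenon} for triangles when $c\ge5$, and disproved it for $c\le4$. Das, Himwich, and Mani~\cite{DHM} proved it for all $H$ when $c\ge30$. Mani and Mikulincer~\cite{MM} traced its failure for $c=2$ to \emph{influential pairs}, which are pairs of vertices lying in a number of copies of $H$ comparable to the standard deviation. They showed that the phenomenon persists in the absence of such pairs, and conjectured that such a pair always rules out a central limit theorem. They proved this for triangles, in graphs with boundedly many influential vertices. These works leave the following question.

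\begin{center}
\emph{For general $H$ and few colors, when is $T(H,G_n)$ asymptotically normal, and at what rate?}
\end{center}

We obtain four results.
\begin{enumerate}
\item For all $H$ and $c\ge2$, we prove the convergence bound of~\cite{MM} with the optimal exponent.
\item For all $H$ and $c\ge3$, we give a necessary and sufficient condition for normality, valid for arbitrary graph sequences.
\item We lower the threshold $c\ge30$ of~\cite{DHM} to $c\ge5$, which is best possible.
\item For $c=2$, we extend the characterization of~\cite{MM} from triangles to all $H$, under weaker hypotheses. We do not settle their conjecture in full.
\end{enumerate}

\subsection{Setup and Main Results}
Let $H$ have $r\ge2$ vertices, and let $G$ be a graph on a vertex set $V$ containing at least one copy of $H$. Implicit constants depend only on $r$ and $c$. Write
\[
\sigma^2=\Var T(H,G),\qquad Z=Z(H,G)=\frac{T(H,G)-\EE T(H,G)}{\sigma},
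\]
and let $\kappa_k$ be the $k$th cumulant of $Z$. Thus $\kappa_3=\EE Z^3$ and $\kappa_4=\EE Z^4-3$. We denote by $\mcZ$ a standard Gaussian and by $\dk$ the Kolmogorov distance.

\begin{defn}[Pair weights]
For $S\subset V$, let $D_S$ be the number of copies of $H$ whose vertex set contains $S$. As in~\cite{MM}, a vertex or pair $S$ is \emph{$\eps$-influential} if $D_S\ge\eps\sigma$. Put $\tau^2=\sum_{u\ne v}D_{\{u,v\}}^2$, $a_{uv}=D_{\{u,v\}}/\tau$ for $u\neq v$, and $a_{vv}=0$. Define
\[
M=\max_{u,v}a_{uv},\qquad
\Delta=\sum_{u,v}a_{uv}^4+\sum_{u,v,w,y\text{ distinct}}a_{uv}a_{vw}a_{wy}a_{yu}.
\]
\end{defn}
Neither $M$ nor $\Delta$ depends on $c$. Since $\tau\asymp\sigma$, a sequence has no influential pairs exactly when $M\to0$.

\medskip
\paragraph{\bf An optimal Berry--Esseen bound.}
Theorem 1.4 of~\cite{MM} gives $\dk(Z,\mcZ)\lesssim(M^2+|\kappa_4|)^{1/20}$ for $c=2$, and Theorem 1.3 there gives $(M^{1/2}+|\kappa_4|)^{1/5}$ for triangles. Our first theorem improves both.

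\begin{thm}\label{thm:rate}
For every $H$, $G$, and $c\ge2$,
\[
\dk(Z,\mcZ)\lesssim\sqrt\Delta\lesssim\big(M^2+|\kappa_4|\big)^{1/2}.
\]
If $c\ge3$, then also $\sqrt\Delta\lesssim\kappa_3^{2/3}+|\kappa_4|^{1/2}$. If $c\ge5$, then $\kappa_4>0$ and $\sqrt\Delta\lesssim\kappa_4^{1/2}$.
\end{thm}

The exponent $1/2$ cannot be increased for any $H$ or $c$. If $G$ consists of $n$ disjoint copies of $H$, then $T(H,G)$ is binomial, so $\dk(Z,\mcZ)\asymp n^{-1/2}$, while $\Delta$, $M^2$, and $|\kappa_4|$ are $O(1/n)$.

\medskip
\paragraph{\bf A characterization for three or more colors.}
All limits below are taken along a sequence $\{G_n\}$, with $H$ and $c$ fixed.

\begin{thm}\label{thm:char}
Let $c\ge3$. For every $H$ and every sequence $\{G_n\}$, the following are equivalent.
\begin{itemize}
\item[(a)] $Z(H,G_n)\to\mcZ$ in law.
\item[(b)] $\kappa_3\to0$ and $\kappa_4\to0$.
\item[(c)] $M\to0$ and $\kappa_4\to0$.
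\item[(d)] $\Delta\to0$.
\end{itemize}
If $c\ge5$, they are also equivalent to $\kappa_4\to0$.
\end{thm}

The last assertion fails for triangles when $c\le4$, by~\cite[Theorem 1.2]{BFY}. Condition (d) does not involve $c$. Hence, by Theorem~\ref{thm:rate}, a central limit theorem with some $c\ge3$ implies one with every $c'\ge2$. This answers the monotonicity question~\cite[Question 1.6]{MM} for all $c\ge3$.

\medskip
\paragraph{\bf Two colors.}
Conjecture 1.5 of~\cite{MM} amounts to the implication (a)$\Rightarrow$(c) for $c=2$.

\begin{thm}\label{thm:two}
Let $c=2$ and let $H$ be arbitrary. Assume that one of the following holds for some $K<\infty$.
\begin{itemize}
\item[(A)] For each $\eps>0$ and all large $n$, the graph $G_n$ has at most $K$ $\eps$-influential pairs.
\item[(B)] There is $\beta<2$ such that, for each $\eps\in(0,1]$ and all large $n$, the graph $G_n$ has at most $K\eps^{-\beta}$ $\eps$-influential vertices.
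\end{itemize}
Then conditions \textup{(a)}, \textup{(c)}, and \textup{(d)} are equivalent.
\end{thm}

The hypothesis of~\cite[Theorem 1.3]{MM} implies (A), and also (B) with $\beta=0$. Condition (A) allows any number of influential vertices. The conjecture remains open for sequences that satisfy neither (A) nor (B).

An example in~\cite[Section 5.3]{MM} addresses the first six moments, and suggests that (b) has no analogue for two colors. We confirm this.

\begin{prop}\label{prop:moments}
Let $c=2$. For every $K$ there is a sequence $\{G_n\}$ such that the first $K$ moments of $Z(\triangle,G_n)$ converge to those of $\mcZ$, while $Z(\triangle,G_n)$ converges to a finitely supported law.
\end{prop}

\subsection{Related Works}
Bounds of order $|\kappa_4|^{1/2}$ are known for a single Rademacher chaos~\cite{DK} and for degenerate $U$-statistics~\cite{Dob}. They contain the largest influence of one variable, which need not be small here, as a star shows. For $H=K_2$ and a graph with $m$ edges and $N(C_4)$ four-cycles, D\"obler~\cite{Dob} obtained the Wasserstein rate $(m^{-1/2}+N(C_4)/m^2)^{1/2}$, with explicit dependence on $c$. For fixed $c$, Theorem~\ref{thm:rate} gives the Kolmogorov rate $(m^{-1}+N(C_4)/m^2)^{1/2}$. A third-moment criterion was recently found by Athreya et al.~\cite{ABD} in a different setting, that of edges under biased $2$-colorings.

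Several ingredients come from earlier work. For triangles, the two sums in $\Delta$ correspond to the two error terms of~\cite{BFY}, and the vertex ordering behind Lemma~\ref{lem:paths} is adapted from that paper. Our inseparable tuples extend the good joins of~\cite{DHM}. Lemma~\ref{lem:low} is an instance of the method of cumulants~\cite{SS}. Decoupling followed by a Taylor expansion of the nonlinear part is familiar from local limit theorems for subgraph counts, as in~\cite{Ber}. The use of positive Fourier coefficients, and of conditioning on influential vertices to get a Gaussian mixture, follows~\cite{MM}. Mixtures over infinitely many signs appear in~\cite{BDMM} for quadratic forms with $\{0,1\}$ coefficients.

\section{Preliminaries}
\subsection*{Notation}
Sums over pairs of vertices run over ordered pairs. The symbol $\lesssim_m$ allows the constant to depend also on $m$. Let $A=(a_{uv})$, so that $\|A\|_{\op}\le\|A\|_{\HS}=1$. Put
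\[
\rho_v^2=\sum_ua_{uv}^2,\qquad q_{uv}=\sum_{w\ne w'}a_{uw}a_{wv}a_{uw'}a_{w'v}\quad(u\ne v).
\]
Then $\sum_v\rho_v^2=1$ and $\sum_{u\ne v}q_{uv}\le\Delta$. We label the vertices $1,2,\dots$ so that $\rho_v$ is nonincreasing, and hence $\rho_v^2\le1/v$. We write $\phi(t)=\EE e^{itZ}$.

For nonnegative numbers $y_i$ with sum $s$ we have $\sum_{i\ne j}y_iy_j\ge s(s-\max_iy_i)$. Therefore
\begin{equation}\label{eq:max}
\sum_iy_i\le\max_iy_i+\Big(\sum_{i\ne j}y_iy_j\Big)^{1/2}.
\end{equation}

\subsection{Monochromatic Counts as Fourier Series}
View the coloring $X$ as a uniform element of $\ZZ_c^V$. Every function of $X$ expands as $Y=\sum_\chi\hat Y(\chi)e_\chi$, where $e_\chi=\exp(2\pi i\langle\chi,X\rangle/c)$. The \emph{degree} of $Y$ is the largest $|\supp\chi|$ with $\hat Y(\chi)\ne0$. We call $Y$ \emph{shift invariant} if $\hat Y(\chi)=0$ unless $\sum_v\chi_v=0$. Every nonzero $\chi$ occurring in a shift invariant function has $|\supp\chi|\ge2$. For a set $S$ of coordinates, put
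\[
\Inf_S(Y)=\sum_{\supp\chi\supset S}|\hat Y(\chi)|^2.
\]
If $Y^{(u)}$ is obtained by resampling $X_u$, then $\|Y-Y^{(u)}\|_2^2=2\Inf_u(Y)$.

We use hypercontractivity in the following form~\cite[Chapter 10]{OD}: if $Y$ has degree at most $d$ and $p<\infty$, then $\|Y\|_p\le C(p,d,c)\|Y\|_2$. In particular, all moments of $Z$ are bounded, and they converge to those of $\mcZ$ whenever (a) holds.

The indicator that an $r$-set is monochromatic is $c^{1-r}\sum_\chi e_\chi$, summed over the $\chi$ supported in that set with $\sum_v\chi_v=0$. So, with $\gamma=c^{1-r}\tau/\sigma$,
\begin{equation}\label{eq:fourier}
Z=\sum_{\chi\ne0}f(\chi)e_\chi,\qquad f(\chi)=\frac{\gamma D_{\supp\chi}}{\tau}\,\ind\Big\{\sum_v\chi_v=0\Big\}\ge0.
\end{equation}
Fix $u\ne v$ and consider the $\chi$ whose support contains both. They satisfy $f(\chi)\le\gamma a_{uv}$, with equality at $\chi=\delta_u-\delta_v$, and their coefficients sum to at most $c^r\gamma a_{uv}$. Since $\sum f(\chi)^2=1$, it follows that
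\begin{equation}\label{eq:compare}
\gamma\asymp1,\qquad\Inf_{uv}(Z)\asymp a_{uv}^2,\qquad\Inf_v(Z)\asymp\rho_v^2,\qquad\sum_\chi f(\chi)^4\lesssim\sum_{u,v}a_{uv}^4.
\end{equation}

\section{An Optimal Berry--Esseen Bound}
In this section we prove that $\dk(Z,\mcZ)\lesssim\sqrt\Delta$. We may assume that $\Delta$ is below a small constant. Cumulants control $\phi(t)$ up to a small power of $1/\Delta$, and decoupling covers the remaining $t$ up to order $\Delta^{-1/2}$.

\subsection{Cumulants and Low Frequencies}
The \emph{weight} of a path or cycle is the product of $a_{uv}$ over its edges. Let $\Pi_j(u,v)$ be the total weight of the self-avoiding paths with $j$ edges from $u$ to $v$. Let $\cyc_j$ be the total weight of the cycles $(v_1,\dots,v_j)$, summed over sequences of distinct vertices. Put $\eta=4\Delta^{1/4}\le1$.

\begin{lemma}\label{lem:paths}
We have $\Pi_j(u,v)\le\eta^{j/5}$ for $j\ge1$, and $\cyc_j\le j\eta^{\max(2,j/5)}$ for $j\ge3$.
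\end{lemma}
\begin{proof}
Let $B(u,w)=\sum_{v>\min(u,w)}a_{uv}a_{vw}$ for $u\ne w$, and let $B(u,u)=0$. By Cauchy--Schwarz and $v\rho_v^2\le1$,
\[
\|B\|_{\HS}^2\le\sum_{u\ne w}q_{uw}+2\sum_{u<v}\rho_v^2a_{uv}^2\le\Delta+2\Big(\sum_vv\rho_v^4\Big)^{1/2}\sqrt\Delta\le3\sqrt\Delta.
\]
Thus $\|B\|_{\HS}\le\eta/2$. In a path with three edges, one interior vertex has a larger label than the other. So $\Pi_3\le BA+AB$ entrywise, and $\|\Pi_3\|_{\HS}\le\eta$. Cutting longer paths into pieces gives $\|\Pi_j\|_{\HS}\le\eta^{\lfloor j/3\rfloor}$, which proves the first claim for $j\ge3$. For the other cases, $\Pi_1\le M\le\Delta^{1/4}$, and $\Pi_2\le M^2+\sqrt\Delta$ by~\eqref{eq:max}.

For $j\ge5$, cut a cycle at the two neighbors of its largest label. This gives
\[
\cyc_j\le j\|B\|_{\HS}\|\Pi_{j-2}\|_{\HS}\le j\eta^{1+\lfloor(j-2)/3\rfloor},
\]
which suffices. By definition $\cyc_4\le\Delta$. Finally, root each triangle at a heaviest edge and apply~\eqref{eq:max} to get $\cyc_3\le3\sum_{u\ne v}a_{uv}(a_{uv}^2+\sqrt{q_{uv}})\le6\sqrt\Delta$.
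\end{proof}

\begin{lemma}\label{lem:cum}
There is $C=C(r,c)$ such that $|\kappa_k|\le k^{Ck}\Delta^{\max(1/2,\,k/20)}$ for all $k\ge3$.
\end{lemma}
\begin{proof}
Expand $\sigma^k\kappa_k$ as a sum, over $k$-tuples of copies of $H$, of the joint cumulants of their indicators. Each term is at most $k^{2k}$ in absolute value. Let $S_1,\dots,S_k$ be the vertex sets of the copies. Suppose the indices split into two nonempty groups whose unions share at most one vertex. Given the color of that vertex, the two groups of indicators are independent, with laws that do not depend on the color. So they are independent and the term vanishes. Call the remaining tuples \emph{inseparable}. It is enough to show that there are at most $k^{O(k)}\tau^k\eta^{\max(2,k/5)}$ of them.

\emph{Ears.} Let $\emptyset\ne L\subsetneq[k]$ and $U=\bigcup_{i\in L}S_i$. An \emph{ear} of length $j$ on $L$ consists of distinct indices $i_1,\dots,i_j\notin L$ and distinct vertices $w_0,\dots,w_j$, such that $w_{l-1},w_l\in S_{i_l}$ for each $l$, and such that $w_0,w_j$ lie in $U$ and the other $w_l$ do not.

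In an inseparable tuple every such $L$ has an ear. Indeed, link two indices outside $L$ if their sets meet outside $U$, and take a component of the resulting graph. Its union meets the other sets only inside $U$, so it contains two distinct vertices of $U$. A shortest chain of links from a set containing the first to a set containing the second gives an ear.

\emph{Seeds.} A \emph{ring} consists of $j\ge3$ distinct indices and a cycle on $j$ distinct vertices, whose edges lie in the respective sets. A \emph{triple} consists of three distinct indices, one of whose sets shares at least two vertices with each of the other two.

Every inseparable tuple contains a ring or a triple. To see this, take an ear on $\{1\}$. If its length is at least $2$, it forms a ring with $S_1$. Otherwise we may assume $|S_1\cap S_2|\ge2$, and we take an ear on $\{1,2\}$. If both of its ends lie in $S_1$, or both lie in $S_2$, we get a ring or a triple. If not, it closes into a ring through a vertex of $S_1\cap S_2$.

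\emph{Counting.} Each inseparable tuple is therefore built from a ring or a triple by adding ears. There are $k^{O(k)}$ ways to assign the indices to these pieces, in order. The copies in a ring of length $j$ can be chosen in at most $\tau^j\cyc_j$ ways. For a triple, summing over the vertex set $S$ of the middle copy, the number of choices is at most
\[
\sum_{\text{copies}}\Big(\sum_{e\in\binom S2}D_e\Big)^2\lesssim\sum_{\text{copies}}\sum_{e\in\binom S2}D_e^2=\sum_{e\in\binom V2}D_e^3\le\tau^3\sqrt\Delta.
\]
Given the earlier copies, an ear of length $j$ has at most $(rk)^2$ choices of ends, and then at most $\tau^j\max_{u,v}\Pi_j(u,v)$ choices of copies. Multiplying the bounds of Lemma~\ref{lem:paths} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:low}
There is $\theta=\theta(r,c)\in(0,1/50]$ such that, with $T_0=\Delta^{-\theta}$,
\[
\int_0^{T_0}\big|\phi(t)-e^{-t^2/2}\big|\,\frac{dt}{t}\lesssim\sqrt\Delta.
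\]
\end{lemma}
\begin{proof}
Put $m=2\lceil3T_0^2\rceil$ and $\psi(z)=\sum_{k=3}^m\kappa_kz^k/k!$. Choose $\theta$ so that $4m^CT_0\le\Delta^{-1/40}$ for small $\Delta$. For $20\le k\le m$, Lemma~\ref{lem:cum} then gives $|\kappa_k|\le\sqrt\Delta\,(4T_0)^{-k}$. Hence
\[
|\psi(z)|\lesssim\sqrt\Delta\,|z|^3(1+|z|)^{16}\qquad(|z|\le2T_0),
\]
and in particular $|\psi|\le1$ on this disc.

Write $g(z)=e^{z^2/2+\psi(z)}=\sum_jg_jz^j$. Then $g_j=\EE Z^j/j!$ for $j\le m$, and Cauchy's estimate gives $|g_j|\le e^{2T_0^2+1}(2T_0)^{-j}$ for all $j$. As $m$ is even, $|\phi(t)-\sum_{j<m}g_j(it)^j|\le g_mt^m$. So for $0\le t\le T_0$,
\[
|\phi(t)-g(it)|\le3e^{2T_0^2+1}\Big(\frac{t}{2T_0}\Big)^m\lesssim\frac{\Delta t}{T_0}.
\]
Also $|g(it)-e^{-t^2/2}|\le2|\psi(it)|e^{-t^2/2}$. Integrating the two bounds proves the lemma.
\end{proof}

\subsection{Decay at High Frequencies}
The next lemma applies to any shift invariant polynomial. Shift invariance lets us discard one coordinate $u^*$ when measuring the dependence between two others. This is why the center of a star does no harm.

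\begin{lemma}\label{lem:decay}
There is $b_0=b_0(r,c)\in(0,1)$ with the following property. Let $Y$ be real, shift invariant, and of degree at most $r$. Let $W$ be a set of coordinates with $\Inf_v(Y)\le b_0$ for all $v\in W$. Put
\[
\Lambda=\sum_{v\in W}\Inf_v(Y),\qquad
\omega_{vw}=\min_{u^*}\sum_{u\notin\{v,w,u^*\}}\sqrt{\Inf_{uv}(Y)\Inf_{uw}(Y)},\qquad
\Omega=\sum_{v\ne w\in W}\omega_{vw}^2.
\]
Then $|\EE e^{iY}|\lesssim_m(\Lambda^{-1}+\Omega\Lambda^{-2})^m$ for every $m\in\NN$.
\end{lemma}
\begin{proof}
We may assume that $\delta=\Lambda^{-1}+\Omega\Lambda^{-2}$ is small. For $I\subset W$ write $Y=Y_\emptyset+\sum_{v\in I}Y_v+Y_*$, according as $\supp\chi\cap I$ is empty, equals $\{v\}$, or has at least two elements. Include each $v\in W$ in $I$ independently with probability $p=\Lambda^{-2/3}$. The mean of $\|Y_*\|_2^2$ is at most $rp^2\Lambda$. By the inequalities of Chebyshev and Markov, we can fix $I$ with
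\[
\sum_{v\in I}\Inf_v(Y)\asymp p\Lambda=\Lambda^{1/3},\qquad\|Y_*\|_2^2\lesssim\Lambda^{-1/3},\qquad\sum_{v\ne w\in I}\omega_{vw}^2\lesssim p^2\Omega.
\]

Let $\EE_v$ average over $X_v$, and put $\Gamma_v=\EE_v[Y_v^2-Y_v^4]$ and $\Gamma=\sum_{v\in I}\Gamma_v$. Since $\|Y_v\|_2^2\le b_0$, hypercontractivity gives, for small $b_0$,
\[
\EE\Gamma\ge\frac12\sum_{v\in I}\|Y_v\|_2^2\ge\frac12\Big(\sum_{v\in I}\Inf_v(Y)-r\|Y_*\|_2^2\Big)\gtrsim p\Lambda.
\]
It also gives $\Var\Gamma_v\lesssim\Inf_v(Y)$. Together with H\"older's inequality it gives, for $u\notin I$,
\[
\Inf_u(\Gamma_v)\lesssim\|Y_v\|_2^2\,\|Y_v-Y_v^{(u)}\|_2^2\lesssim\Inf_v(Y)\Inf_{uv}(Y).
\]
Each $\Gamma_v$ is a shift invariant function of the coordinates outside $I$. So, for any $u^*$, every nonzero character in it involves some $u\notin I\cup\{u^*\}$. By Parseval and Cauchy--Schwarz, for $v\ne w$,
\[
|\Cov(\Gamma_v,\Gamma_w)|\le\min_{u^*}\sum_{u\notin I\cup\{u^*\}}\sqrt{\Inf_u(\Gamma_v)\Inf_u(\Gamma_w)}\lesssim\sqrt{\Inf_v(Y)\Inf_w(Y)}\;\omega_{vw}.
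\]
Summing, $\Var\Gamma\lesssim p\Lambda+p^2\Lambda\sqrt\Omega\lesssim\delta^{1/3}(\EE\Gamma)^2$. Since $\Gamma$ has degree at most $4r$, hypercontractivity yields $\PP(\Gamma<\EE\Gamma/2)\lesssim_m\delta^m$ for every $m$.

Let $s_v=1-|\EE_ve^{iY_v}|^2$ and $S=\sum_{v\in I}s_v\ge0$. Apply $1-\cos y\ge y^2/2-y^4/24$ to $y=Y_v-Y_v^{(v)}$. As $\EE_vY_v=0$, this gives $s_v\ge\Gamma_v$. Hence $\EE e^{-S/2}\lesssim_m\delta^m$ for every $m$.

Now condition on the coordinates outside $I$. The function $e^{i(Y-Y_*)}$ is then a product of functions of single coordinates, so its Fourier weight in degrees at most $d$ is
\[
\sum_{R\subset I,\,|R|\le d}\ \prod_{v\in R}s_v\prod_{v\in I\setminus R}(1-s_v)\le2^d\prod_{v\in I}(1-s_v/2)\le2^de^{-S/2}.
\]
Since $Y_*^j$ has degree at most $rj$, Cauchy--Schwarz gives
\[
\big|\EE\big[Y_*^je^{i(Y-Y_*)}\big]\big|\le\|Y_*^j\|_2\big(2^{rj}\,\EE e^{-S/2}\big)^{1/2}\lesssim_m\delta^m\qquad(0\le j<6m).
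\]
Expand $e^{iY_*}$ by Taylor's formula. The remainder contributes at most $\EE|Y_*|^{6m}\lesssim_m\delta^m$.
\end{proof}

\begin{prop}\label{prop:high}
There is $b_1=b_1(r,c)>0$ such that $|\phi(t)|\lesssim_mt^{-m}$ for all $m\in\NN$ and $1\le t\le b_1\Delta^{-1/2}$.
\end{prop}
\begin{proof}
We may assume that $t$ is large. By~\eqref{eq:compare}, fix $b\in(0,1)$ with $2b^2\Inf_{uv}(Z)\le b_0a_{uv}^2$ for all $u\ne v$. Put $b_1=b/100$ and $\alpha=b/(10t)$, so that $\sqrt\Delta\le\alpha/10$. Let $V_0=\{v:\rho_v\le b/t\}$.

\smallskip
{\bf Case I:} $\sum_{v\in V_0}\rho_v^2\ge1/10$. Apply Lemma~\ref{lem:decay} with $Y=tZ$ and $W=V_0$. Here $\Lambda\gtrsim t^2$, and $\omega_{vw}\lesssim t^2\sqrt{q_{vw}}$ by~\eqref{eq:max}. So $\Omega\Lambda^{-2}\lesssim\Delta\le t^{-2}$, as required.

\smallskip
{\bf Case II:} $\sum_{v\in V_0}\rho_v^2<1/10$. We first locate a constant share of the \emph{mass} $\sum a_{uv}^2=1$ by a K\H{o}v\'ari--S\'os--Tur\'an count. Let $\bar a_{uv}=a_{uv}\ind\{a_{uv}\le\alpha\}$. For $U,U'\subset V$, put $\ell_v=\sum_{u\ne u'\in U}\bar a_{uv}\bar a_{u'v}$. Two applications of~\eqref{eq:max} give
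\[
\sum_{u\in U}\bar a_{uv}\le\alpha+\sqrt{\ell_v},\qquad\sum_v\ell_v\le\sum_{u\ne u'\in U}\big(\alpha^2+\sqrt{q_{uu'}}\big)\le\alpha^2|U|^2+\alpha|U|.
\]
Therefore
\[
\mu(U,U'):=\sum_{u\in U,\,v\in U'}\bar a_{uv}^2\le\alpha^2|U'|+\alpha\sqrt{|U'|}\,\sqrt{\alpha^2|U|^2+\alpha|U|}.
\]
Let $V_1=V\setminus V_0$, $V_2=\{v:\rho_v^2>t^{-5/4}\}$, and $V_3=\{v:\rho_v^2>t^{-1}\}$. Their sizes are at most $(10\alpha)^{-2}$, $t^{5/4}$, and $t$. Hence $\mu(V_3,V_1)\le1/20$ and $\mu(V_2,V_2)\lesssim t^{-1/8}$. Pairs with $a_{uv}>\alpha$ have mass at most $\Delta/\alpha^2\le1/100$, and pairs meeting $V_0$ have mass at most $1/5$. So mass at least $1/2$ lies on pairs with $a_{uv}\le\alpha$ that avoid $V_3$ and are not contained in $V_2$. Call $(u,v)$ \emph{good} if $a_{uv}\le\alpha$, $u\notin V_2$, and $v\notin V_3$. By symmetry, the good pairs have mass at least $1/4$.

Include each vertex outside $V_2$ in a set $J$ independently with probability $p=b^2/(10t)$. Let $X'$ be $X$ with the coordinates in $J$ replaced by independent copies, and put $Y=t(Z(X)-Z(X'))$. For each fixed $J$, Cauchy--Schwarz gives $|\phi(t)|^2\le\EE e^{iY}$.

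The function $Y$ of the original and the copied coordinates is shift invariant of degree at most $r$. Each $\chi$ whose support meets $J$ appears in it twice, with coefficients $\pm tf(\chi)$, and the other $\chi$ cancel. So for $v\notin J$,
\[
t^2\sum_{u\in J}a_{uv}^2\lesssim\Inf_v(Y)\le\frac{b_0t^2}{b^2}\sum_{u\in J}a_{uv}^2.
\]
We may thus apply Lemma~\ref{lem:decay} with $W=\{v\notin J:\sum_{u\in J}a_{uv}^2\le b^2/t^2\}$. Let $(u,v)$ be good, with $u\ne v$, and condition on $u\in J$. The other terms of the sum defining $W$ have total mean at most $p/t=b^2/(10t^2)$. By Markov's inequality, $v\in W$ with probability at least $1/2$. Averaging over $J$, we get $\EE_J\Lambda\gtrsim pt^2\asymp t$.

To bound $\Omega$, let $z_{uv}\ge0$ be defined by letting $z_{uv}^2$ be the sum of $2t^2f(\chi)^2$ over the $\chi$ whose support contains $u,v$ and meets $J$. Then $z_{uv}\lesssim ta_{uv}$ always, and $\EE_Jz_{uv}^2\lesssim pt^2a_{uv}^2$. For $v\ne w$, let $u^*$ maximize $a_{uv}a_{uw}$. If $v,w\in W$, then discarding $u^*$, but not its copy, gives
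\[
\omega_{vw}\lesssim\sum_{u\in V\setminus\{v,w,u^*\}}z_{uv}z_{uw}+\ind\{u^*\in J\}\,t^2a_{u^*v}a_{u^*w}.
\]
By~\eqref{eq:max}, the sum is always $O(t^2\sqrt{q_{vw}})$, and its mean is $O(pt^2\sqrt{q_{vw}})$. So its second moment is $O(pt^4q_{vw})$. The squares of the last term add up, over $v$ and $w$, to at most $t^4\sum_{u\in J}\rho_u^4$. Consequently
\[
\EE_J\Omega\lesssim pt^4\big(\Delta+t^{-5/4}\big)\lesssim t^{7/4}.
\]
For a small constant $\eps$ we now have $\EE_J[\Lambda-\eps t^{-3/4}\Omega]\gtrsim t$. Hence some $J$ satisfies both $\Lambda\gtrsim t$ and $\Omega\lesssim t^{3/4}\Lambda$. For this $J$ we have $\Lambda^{-1}+\Omega\Lambda^{-2}\lesssim t^{-1/4}$, and Lemma~\ref{lem:decay} completes the proof.
\end{proof}

\begin{proof}[Proof of the first inequality in Theorem~\ref{thm:rate}]
Esseen's smoothing inequality~\cite[Section XVI.3]{Fel} states that, for every $T>0$,
\[
\dk(Z,\mcZ)\lesssim\int_0^T\big|\phi(t)-e^{-t^2/2}\big|\,\frac{dt}{t}+\frac1T.
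\]
Take $T=b_1\Delta^{-1/2}$. Use Lemma~\ref{lem:low} on $[0,T_0]$, and Proposition~\ref{prop:high} with $m\ge1/\theta$ on $[T_0,T]$.
\end{proof}

\section{Characterizing Normality by Moments}
We now bound $\Delta$ by low moments. The number of colors enters only through the sum $\sum a_{uv}^4$.

\begin{lemma}\label{lem:34}
For $c\ge2$ we have $\Delta\lesssim|\kappa_4|+\sum a_{uv}^4$. For $c\ge3$ we have $\sum a_{uv}^3\lesssim\kappa_3$.
\end{lemma}
\begin{proof}
By~\eqref{eq:fourier}, $\EE Z^k$ is the sum of the nonnegative terms $f(\chi_1)\cdots f(\chi_k)$ over $\chi_1+\dots+\chi_k=0$. Take $k=4$. Each of the three ways to split a quadruple into two pairs of opposite characters contributes $1$, and any two of these families overlap in weight $\sum f(\chi)^4$. For distinct $u,v,w,y$, the quadruple $(\delta_u-\delta_v,\delta_v-\delta_w,\delta_w-\delta_y,\delta_y-\delta_u)$ is in none of the families, and it determines $(u,v,w,y)$. So $\kappa_4\ge\gamma^4\cyc_4-3\sum f(\chi)^4$, and~\eqref{eq:compare} gives the first claim.

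If $c\ge3$ and $\chi=\delta_u-\delta_v$, then $-2\chi$ also has support $\{u,v\}$. The triples $(\chi,\chi,-2\chi)$ give $\kappa_3\ge\gamma^3\sum a_{uv}^3$.
\end{proof}

\begin{lemma}\label{lem:five}
For $c\ge5$ we have $\sum a_{uv}^4\lesssim\kappa_4$.
\end{lemma}
\begin{proof}
Put $p=1/c\le1/5$, and fix four copies of $H$ with vertex sets $S_1,\dots,S_4$. Let $L_i\subset\RR^V$ be the span of the vectors $\delta_u-\delta_v$ with $u,v\in S_i$, and let $\rk(B)=\dim\sum_{i\in B}L_i$. The copies indexed by $B$ are all monochromatic with probability $p^{\rk(B)}$. For a partition $\pi$ of $[4]$, define the \emph{excess}
\[
e(\pi)=\sum_{B\in\pi}\rk(B)-\rk([4])\ge0.
\]
The joint cumulant of the four indicators equals $p^{\rk([4])}Q$, where
\[
Q=1-y_2+2y_3-6y_4,\qquad y_j=\sum_{|\pi|=j}p^{e(\pi)}.
\]
There are seven partitions with two blocks and six with three.

If a two-block partition has excess $0$, the two corresponding spaces form a direct sum. The two groups of indicators are then independent, and $Q=0$. Assume from now on that all seven have positive excess, and that $k$ of them have excess exactly $1$. We claim that $Q\gtrsim1$.

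Refining a partition cannot lower its excess, so $y_3\ge6y_4$. By submodularity of $\rk$, the excess of a three-block partition is at most the sum of the excesses of any two of its three two-block coarsenings. Let $e_4$ be the excess of the partition into singletons.
\begin{itemize}
\item If $k\le4$, then $Q\ge1-4p-3p^2$.
\item If $k=5$, then at most one three-block partition refines both of the two-block partitions with excess above $1$. The others have excess at most $2$, so $Q\ge1-y_2+y_3\ge1-5p+3p^2$.
\item If $k\ge6$, then every three-block partition has excess at most $2$. When $e_4=1$ we get $Q=1-p$. When $e_4\ge3$ we get $Q\ge1-7p+12p^2-6p^3$. When $e_4=2$, we may assume $e(12|34)=1$. Then
\[
e(12|3|4)+e(1|2|34)=e(12|34)+e_4=3,
\]
so $y_3\ge p+5p^2$ and $Q\ge1-5p+4p^2$.
\end{itemize}
Each of these lower bounds is positive for $p\le1/5$, which proves the claim.

Thus every quadruple of copies contributes a nonnegative amount to $\sigma^4\kappa_4$. If the four copies share two vertices, then all two-block partitions have positive excess, and the contribution is $\gtrsim1$. There are at least $r^{-2}\tau^4\sum a_{uv}^4$ such quadruples.
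\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:rate} and~\ref{thm:char}]
The remaining bounds in Theorem~\ref{thm:rate} follow from Lemmas~\ref{lem:34} and~\ref{lem:five}, since $\sum a_{uv}^4\le M^2$ and $\sum a_{uv}^4\le(\sum a_{uv}^3)^{4/3}$.

For every $c\ge2$, Theorem~\ref{thm:rate} gives (c)$\Rightarrow$(d)$\Rightarrow$(a), and hypercontractivity gives (a)$\Rightarrow$(b). Since $M^4\le\Delta$, we also get (d)$\Rightarrow$(c). Finally, Theorem~\ref{thm:rate} shows that (d) follows from (b) when $c\ge3$, and from $\kappa_4\to0$ when $c\ge5$.
\end{proof}

\section{A Closer Look at Two Colors}
Let $c=2$ and $x_v=(-1)^{X_v}$. Then~\eqref{eq:fourier} reads $Z=\sum_Sf(S)x^S$ with $f\ge0$. Adding isolated vertices, we regard every $Z(H,G_n)$ as a function on $\{\pm1\}^{\NN}$. We write $\partial_u$ for the derivative of a multilinear expansion in $x_u$, and $\EE_N$ for conditional expectation given $x_1,\dots,x_N$.

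\subsection{Gaussian Limits as Mixtures}
The next proposition needs no assumption on influences.

\begin{prop}\label{prop:mix}
Suppose $Z(H,G_n)\to\mcZ$ in law. Along a subsequence, there are $F,\Sigma\in L^2(\{\pm1\}^{\NN})$ with $\Sigma\ge0$ such that:
\begin{enumerate}
\item $\hat F(S)=\lim_nf(S)$ and $\hat\Sigma(S)\ge0$ for all finite $S$, where $f(\emptyset)=0$;
\item $F+\sqrt\Sigma\,\mcZ$ is a standard Gaussian, when $\mcZ$ is independent of $x$;
\item $\Sigma$ does not depend on $x_u$ if $\liminf_nD_u/\sigma<\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $A_N$ be the restriction of $A$ to labels above $N$. We first show that
\begin{equation}\label{eq:op}
\lambda:=\lim_{N\to\infty}\limsup_{n\to\infty}\|A_N\|_{\op}=0.
\end{equation}
Let $k\ge4$ be even. For $l\ge2$ we have $(A_N^l)_{vv}\le\rho_v^2$. So the closed walks counted by $\tr A_N^k$ that repeat a vertex at two given times have total weight at most $\sum_{v>N}\rho_v^4\le1/N$. Hence $\|A_N\|_{\op}^k\le\cyc_k+k^2/N$. Each ordering of the edges of a $k$-cycle contributes a term to $\EE Z^k$, so $\EE Z^k\ge\frac12\gamma^k(k-1)!\,\cyc_k$. Since $\EE Z^k\to(k-1)!!$, we obtain $\lambda\lesssim((k-1)!!/(k-1)!)^{1/k}$. Letting $k\to\infty$ proves~\eqref{eq:op}.

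Put $g_v=\partial_vZ$ and $h_v=\EE_{v-1}g_v$, and define
\[
F_N=\EE_NZ,\qquad Y=Z-F_N=\sum_{v>N}x_vh_v,\qquad\Gamma=\sum_{v>N}g_vh_v,\qquad\Sigma_N=\EE_N\Gamma=\sum_{v>N}\EE_Nh_v^2.
\]
By~\eqref{eq:compare} and hypercontractivity, $g_v$ and $h_v$ have $L^4$ norm $O(\rho_v)$, while $\partial_ug_v$ and $\partial_uh_v$ have $L^4$ norm $O(a_{uv})$. Thus, for every $u$,
\begin{equation}\label{eq:grad}
\|\partial_u\Gamma\|_2\lesssim\sum_{v>N}a_{uv}\rho_v.
\end{equation}
In particular, $\EE(\Gamma-\Sigma_N)^2\le\sum_{u>N}\|\partial_u\Gamma\|_2^2\lesssim\|A_N\|_{\op}^2$.

For $v>N$, the average of $x_ve^{isY}$ over $x_v$ is $i\sin(sg_v)e^{is(Y-x_vg_v)}=isg_ve^{isY}+O(s^2g_v^2)$. So $\psi(s)=\EE_Ne^{isY}$ satisfies
\[
|\psi'(s)+s\Sigma_N\psi(s)|\lesssim|s|\,\EE_N|\Gamma-\Sigma_N|+s^2\sum_{v>N}\EE_N\big[|h_v|g_v^2\big].
\]
Integrate this with the factor $e^{s^2\Sigma_N/2}$, and use $\Sigma_N\ge0$ and $\sum_{v>N}\rho_v^3\le N^{-1/2}$. The result is
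\begin{equation}\label{eq:cond}
\big|\phi(s)-\EE e^{isF_N-s^2\Sigma_N/2}\big|\lesssim s^2\|A_N\|_{\op}+|s|^3N^{-1/2}.
\end{equation}

The functions $F_N$ and $\Sigma_N$ are the conditional mean and variance of $Z$, so they are bounded in $L^4$ uniformly in $n$ and $N$. Pass to a subsequence along which they converge as $n\to\infty$ for each $N$, and keep the same names for the limits. Then $(F_N)$ is a martingale and $(\Sigma_N)$ is a nonnegative supermartingale. They converge almost surely and in $L^2$ to limits $F$ and $\Sigma$.

Item (1) holds because each $h_v^2$ has nonnegative Fourier coefficients. Item (2) follows from~\eqref{eq:op} and~\eqref{eq:cond}. For item (3), note that $\sum_va_{uv}=(r-1)D_u/\tau$. So~\eqref{eq:grad} gives $\|\partial_u\Sigma_N\|_2\lesssim N^{-1/2}\liminf_nD_u/\sigma$, and we let $N\to\infty$.
\end{proof}

\subsection{Influential Pairs Obstruct Normality}
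\begin{proof}[Proof of Theorem~\ref{thm:two}]
We have already shown that (c)$\Leftrightarrow$(d)$\Rightarrow$(a)$\Rightarrow$(b) for all $c\ge2$. It remains to show that (a) implies $M\to0$. Suppose that (a) holds and that $M\ge\eps>0$ along a subsequence, and apply Proposition~\ref{prop:mix} to that subsequence. A pair with $a_{uv}\ge\eps$ has $u,v\le\eps^{-2}$. Hence $F\ne0$, and $\EE\Sigma=1-\EE F^2<1$.

\smallskip
{\bf Assume (A).} At most $K$ pairs have $\hat F(\{u,v\})>0$. Since $\hat F(S)\le\hat F(\{u,v\})$ for distinct $u,v\in S$, the function $F$ takes finitely many values. By Dirichlet's simultaneous approximation theorem, there are arbitrarily large $s$ with $\cos(sF)\ge1/2$ everywhere. For these $s$, Jensen's inequality gives
\[
e^{-s^2/2}=\EE\big[\cos(sF)e^{-s^2\Sigma/2}\big]\ge\tfrac12e^{-s^2\EE\Sigma/2}.
\]
This contradicts $\EE\Sigma<1$.

\smallskip
{\bf Assume (B).} Pass to a further subsequence so that $d_u=\lim_nD_u/\sigma\in[0,\infty]$ exists for every $u$. For $\eps\le1$, at most $K\eps^{-\beta}$ of the $d_u$ exceed $\eps$. Since $\beta<2$, there is $N_0$ with $\sum_{u>N_0}d_u^2<\infty$. So $\Sigma$ depends only on $x_1,\dots,x_{N_0}$.

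Both $\Sigma$ and $F_N=\EE_NF$ have nonnegative Fourier coefficients, so both are largest at the all-ones vector $\ind$. Also $|F_u-F_{u-1}|\le\sum_{S\ni u}\hat F(S)\lesssim d_u$. We have $e^{t^2/2}=\EE e^{tF+t^2\Sigma/2}$ for $t>0$. Condition on $x_1,\dots,x_N$ with $N\ge N_0$, and use Jensen's inequality from below and Hoeffding's lemma from above. This gives
\[
2^{-N}\le\exp\Big(\frac{t^2}{2}\big(1-\Sigma(\ind)\big)-tF_N(\ind)\Big)\le\exp\Big(Ct^2\sum_{u>N}d_u^2\Big).
\]
Letting $t\to\infty$ and then $N\to\infty$ in the upper bound shows that $\Sigma(\ind)\ge1$. The lower bound then forces $F_N(\ind)\le0$ for every $N\ge N_0$. Hence $F=0$, a contradiction.
\end{proof}

\subsection{Matching Any Number of Moments}
\begin{proof}[Proof of Proposition~\ref{prop:moments}]
We may assume $K\ge2$. Call $Q=\sum_{uv}w_{uv}x_ux_v$ \emph{admissible} if the sum runs over the edges of a finite bipartite graph with at least one edge, and all $w_{uv}>0$. Given such a $Q$, form $G_n$ by erecting $\lfloor nw_{uv}\rfloor$ triangles, each with a new apex, on every edge $uv$. The $O(n)$ new edges lie in one triangle each. By~\eqref{eq:fourier}, $Z(\triangle,G_n)\to Q/\|Q\|_2$ in $L^2$, and so all moments converge. The law of $Q$ is finitely supported and symmetric. It therefore suffices to show that $0$ belongs to
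\[
\mathcal S=\big\{(\kappa_4(Q),\kappa_6(Q),\dots,\kappa_{2K}(Q)):Q\text{ admissible}\big\}\subset\RR^{K-1}.
\]
This set is closed under addition, by taking disjoint unions.

We claim that each $\kappa_{2k}$ with $k\ge2$ takes both signs. Join two vertices by an edge of weight $1$ and by $m$ internally disjoint paths of odd length $j$, whose edges have weight $w=(b/m)^{1/j}$ with $b>0$. Then
\[
\EE e^{zQ}=\cosh(wz)^{mj}\cdot\tfrac12\Big[e^z\big(1+\tanh^j(wz)\big)^m+e^{-z}\big(1-\tanh^j(wz)\big)^m\Big].
\]
Suppose $k<j<2k$ and let $m\to\infty$. The first factor contributes $O(mw^{2k})=o(1)$ to $\kappa_{2k}(Q)$. So $\kappa_{2k}(Q)/(2k)!$ tends to the coefficient of $z^{2k}$ in
\[
\log\cosh(z+bz^j)=\log\cosh z+bz^j\tanh z+O(z^{2j}).
\]
For large $b$, this coefficient is positive if $j=2k-1$. It is negative if $j=2k-3$, a choice that is allowed when $k\ge4$. For the two remaining cases, a single edge of weight $1$ has $\kappa_4=-2$, and a four-cycle with unit weights has $\kappa_6=-896$. This proves the claim.

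Scaling $Q$ by $s$ multiplies $\kappa_{2k}$ by $s^{2k}$. Given a nonzero linear functional on $\RR^{K-1}$, apply the claim to its last nonzero coordinate and let $s\to\infty$. This shows that the functional is negative somewhere on $\mathcal S$. So $\mathcal S$ generates $\RR^{K-1}$ as a convex cone, and some finite subset of it does too. Rounding coefficients up to positive integers, we find $R$ such that every point of $\RR^{K-1}$ is within distance $R$ of $\mathcal S$.

Finally, $\mathcal S$ has nonempty interior. Indeed, take $K-1$ disjoint edges with distinct weights. The even cumulants of a random sign are nonzero, so the Jacobian of the map from weights to cumulants is a nonzero multiple of a Vandermonde determinant. Being closed under addition, $\mathcal S$ then contains a ball of radius greater than $R$, with center $y$ say. Choose $y'\in\mathcal S$ within distance $R$ of $-y$. Then $-y'\in\mathcal S$, and so $0\in\mathcal S$.
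\end{proof}

\end{document}
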